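\documentclass[aps,pre,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Gb}{\overline{G}}

\begin{document}

\title{On the survival of subdiffusive continuous time random walks
with non-Poissonian soft resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the search for a target by a subdiffusive continuous-time random walk
with soft resets, which return the walker to its starting point without
interrupting its waiting time. For Poissonian resets the survival probability is
known to decay as $t^{-\mu}$, where $\mu<1$ is the tail exponent of the waiting
times. We prove that this law holds in any geometry for every renewal protocol
with a finite mean interval, and we find what replaces it when the intervals have
a tail $t^{-\beta}$ with $\beta<1$. If the reset-free walk misses the target
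forever with probability $q>0$, the survival exponent is the root
$\kappa\in(0,\min(\mu,\beta))$ of
$\sin\pi(\mu-\kappa)\sin\pi(\beta-\kappa)=q\sin\pi\mu\sin\pi\beta$.
It therefore varies continuously with the distance to the target and with an
applied force. If the walk is recurrent, with persistence exponent $\theta$, the
survival exponent is $\min(\mu,\beta+\mu\theta)$, and for $\theta>0$ we identify
the amplitudes on both sides of the transition. A constant drift and an absorbing
sphere are treated as examples.
\end{abstract}

\maketitle

\section{Introduction}

A Brownian searcher that is sent back to its starting point at a constant rate
finds a target in a finite mean time \cite{EM}. This observation has been extended
to many kinds of motion and to general distributions of the intervals between
resets \cite{EMS}, power laws included \cite{NG}. Most of the theory rests on one
property. A reset erases the whole past, so the search is a sequence of independent
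trials, and the first arrival time (FAT) follows from a single renewal equation
\cite{PR,CS}.

This property is lost when only a part of the state is reset. Ku\'smierz and
Gudowska-Nowak \cite{KG} considered a continuous-time random walk (CTRW) \cite{MK}
whose waiting times have a tail $\Psi(t)\propto t^{-\mu}$ with $0<\mu<1$. They
distinguished hard resets, which also restart the waiting time, from soft resets,
which act on the position alone (a related model appears in \cite{Shk}). For
Poissonian soft resets of one-dimensional subdiffusion they found the Laplace
transform of the FAT density. It shows that the survival probability $S(t)$ decays
as $t^{-\mu}$. Bodrova and Sokolov \cite{BS} replaced the Poisson process by resets
at power-law intervals, under the name of incomplete resetting, and derived the mean
square displacement and the asymptotics of the propagator. The propagator and the
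mean FAT were examined further by Shkilev and Sokolov \cite{SS}. Later work concerns
master equations \cite{CP} and resets that renew both the waiting time and the reset
interval \cite{LZL}.

Under soft resets the mean FAT is always infinite, because the first waiting time
already has an infinite mean. The efficiency of the search must therefore be judged
from the decay of $S(t)$. As far as we know, this decay has not been determined for
non-Poissonian resets. The obstacle is that jumps and resets are then timed by two
independent clocks, both with memory, which never restart together.

Here we determine the decay for an arbitrary Markovian rule for the steps and an
arbitrary target. Our main result concerns reset intervals with a tail
$t^{-\beta}$, $0<\beta<1$, and a transient search, in which the reset-free walk
misses the target forever with probability $q\in(0,1)$. This is the usual situation
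in three dimensions, or under a force pointing away from the target. We prove that
$S(t)$ decays with the exponent
\begin{equation}
\kappa=\frac{\mu+\beta}{2}-\frac{1}{2\pi}
\arccos\big[(1-q)\cos\pi(\mu-\beta)+q\cos\pi(\mu+\beta)\big].
\label{eq:kappa}
\end{equation}
It is smaller than both $\mu$ and $\beta$, and it depends on the geometry through
$q$. For a recurrent search we obtain the exponent $\min(\mu,\beta+\mu\theta)$, where
$\theta$ is the persistence exponent of the walk counted in steps. Finally, we show
that the law $t^{-\mu}$ of Ref.~\cite{KG} holds for all reset intervals with a finite
mean, including periodic resets.

Several of our tools come from elsewhere. The difference between the two clocks is
Kemperman's oscillating random walk, whose recurrence has been analyzed in
\cite{Kem,RF,MPW}. In our problem this walk is also killed, with a probability that
depends on its excursions. Exponents that vary continuously with a killing
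probability are familiar from persistence with partial survival \cite{MB}. The
mechanism behind (\ref{eq:kappa}) is the one that produces power laws in random
multiplicative recursions \cite{Kes,Gol,Kor}, and the compactness argument that we
use to establish it follows an idea of \cite{BBE}.

We use the following notation. A hat marks a Laplace transform, $I[\cdot]$ is an
indicator, and $\av{A;E}=\av{A\,I[E]}$. The symbol $f\simeq g$ means $f/g\to1$, and
$\Rightarrow$ means convergence in law. We say that $f$ has index $a$ if it is
regularly varying, i.e., $f(\lambda t)/f(t)\to\lambda^a$ as $t\to\infty$ for every
$\lambda>0$. The letters $c$ and $C$ stand for positive finite constants that may
change from line to line. Integrals from $0$ include any atom at $0$.

\section{Subdiffusion, soft resets and residual times}
\label{sec:model}

The walker jumps at the times $J_k=\xi_1+\dots+\xi_k$, $k\geq1$, and we put $J_0=0$
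and $J_\infty=\infty$. The waiting times $\xi_k$ are independent, with a density
$\psi$ and a tail $\Psi(t)=P(\xi>t)$ of index $-\mu$, $0<\mu<1$. Resets take place at
the times $R_j=\eta_1+\dots+\eta_j$, with $R_0=0$. The intervals $\eta_j$ are
positive, finite and independent, with a common tail $\Psi_R$. We speak of power-law
resets when $\Psi_R$ has index $-\beta$ with $0<\beta<1$. A reset moves the walker to
its starting point and leaves the $J_k$ unchanged. The steps follow a Markov chain,
and steps, waiting times and resets are mutually independent. We write $T$ for the
FAT, $S(t)=P(T>t)$, and $\hat\rho(s)=\av{e^{-sT}}$.

Space enters only through the number of steps $\nu\in\{1,2,\dots,\infty\}$ that the
reset-free walk needs to hit the target. Let
\begin{equation}
q_k=P(\nu>k),\qquad q=P(\nu=\infty),\qquad Q(z)=\sum_{k\geq0}q_kz^k .
\end{equation}
Without resets the FAT is $J_\nu$. Its tail is denoted by $S_0(t)$, and its Laplace
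transform obeys
\begin{equation}
1-\hat\rho_0(s)=[1-\hat\psi(s)]\,Q(\hat\psi(s)).
\label{eq:free}
\end{equation}
We always assume that the target can be found before the first reset,
\begin{equation}
P(J_\nu<\eta)>0 .
\label{eq:reach}
\end{equation}
For unbounded $\eta$ this only says that $q<1$.

We need some classical facts, all of which can be found in \cite{BGT}. By Karamata's
Tauberian theorem, a survival probability has index $-a$, $0\leq a<1$, if and only if
$1-\hat\rho(1/t)$ does, and then
\begin{equation}
1-\hat\rho(1/t)\simeq\Gamma(1-a)\,S(t).
\label{eq:taub}
\end{equation}
Likewise, a nondecreasing function $V$ has index $a\geq0$ if and only if
$\int_0^\infty e^{-u/t}dV(u)$ does, and this integral is then
$\simeq\Gamma(1+a)V(t)$.

Let $U(y)=\sum_{k\geq0}P(J_k\leq y)$ be the renewal function, and let $\mathcal O(y)$
be the time from $y$ to the first jump after $y$. The product $U(y)\Psi(y)$ is
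bounded, and
\begin{equation}
P(\mathcal O(y)>x)=\int_0^y dU(u)\,\Psi(x+y-u)\leq U(y)\Psi(x).
\label{eq:over}
\end{equation}
The Dynkin--Lamperti theorem states that $\mathcal O(y)/y\Rightarrow Z_\mu$ as
$y\to\infty$, where $Z_\mu$ has the density $\pi^{-1}\sin(\pi\mu)z^{-\mu}/(1+z)$ on
$z>0$. Its moments are
\begin{equation}
m_\mu(p)\equiv\av{Z_\mu^p}=\frac{\sin\pi\mu}{\sin\pi(\mu-p)},\qquad \mu-1<p<\mu .
\label{eq:mellin}
\end{equation}
Integrating (\ref{eq:over}) against $px^{p-1}$ over $x>1+y$ gives
\begin{equation}
\av{\mathcal O(y)^p}\leq C(1+y)^p,\qquad 0<p<\mu .
\label{eq:overmom}
\end{equation}
The corresponding quantities for the resets are $U_R$ and $\mathcal O_R$. For
power-law resets they satisfy the same relations with $\beta$ in place of $\mu$.

We now cut the search into rounds. A round begins at $t=0$, and at every reset that
is the first one to follow a jump. At that moment the reset clock is fresh, while the
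walker has to stay at the starting point for some residual time $x$. Further resets
during this time have no effect. Then the walker jumps, and an attempt to find the
target begins. Now the jump clock is fresh, and the next reset is due after a time
$Y=\mathcal O_R(x)$. The attempt starts with a jump, so it succeeds if
$J_{\nu-1}<Y$. The duration $\tau$ of the round and the next residual time $X'$ are
therefore
\begin{equation}
Y=\mathcal O_R(x),\qquad \tau=x+\min(Y,J_{\nu-1}),\qquad
X'=\mathcal O(Y)\,I[J_{\nu-1}>Y].
\label{eq:round}
\end{equation}
Each round uses independent copies of $(\xi_k)$, $(\eta_j)$ and $\nu$, and ties have
probability zero. Equation (\ref{eq:round}) defines a Markov chain $X_0,X_1,\dots$,
which starts from $X_0=\xi$ and is absorbed at $0$ when the search ends. The FAT is
the sum of the durations of the rounds. A subscript $x$ on an average or a
probability means that the chain starts from $x$.

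Let $G(dx)=\sum_nP(X_n\in dx)$, $x>0$, be the mean number of rounds that begin with a
residual time in $dx$. For any $f\geq0$ with $f(0)=0$ it obeys the balance equation
\begin{equation}
\int G(dx)f(x)=\av{f(\xi)}+\int G(dx)\av{f(X')}_x .
\label{eq:balance}
\end{equation}
For power-law resets a round succeeds with a probability of at least some
$\epsilon>0$, whatever the value of $x$. Indeed, this probability tends to $1-q$ as
$x\to\infty$, because $Y\to\infty$ in probability, and for $x\leq L$ it is at least
$P(\eta>L+J_{\nu-1})>0$. Hence, from any starting point,
\begin{equation}
P(X_n>0)\leq(1-\epsilon)^n .
\label{eq:geom}
\end{equation}
In particular, the target is found almost surely and $G$ has mass at most
$1/\epsilon$.

\section{First case: transient search with power-law resets}
\label{sec:transient}

In this section $0<q<1$. When $x$ is large, the attempt fails exactly when
$\nu=\infty$, up to an event of vanishing probability. The duration of a successful
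attempt does not grow with $x$. We apply the Dynkin--Lamperti theorem first to $Y/x$
and then to $\mathcal O(Y)/Y$. As $x\to\infty$ this gives $P_x(X'>0)\to q$ and
\begin{equation}
\left(\frac{X'}{x},\frac{\tau}{x}\right)\Rightarrow(M,\,1+\chi Z_\beta),
\qquad M=\chi Z_\beta Z_\mu ,
\label{eq:limit}
\end{equation}
where the three factors are independent and $\chi\in\{0,1\}$ has mean $q$. Thus a
long trap ages the reset clock and is followed by a comparably long attempt. That
attempt ages the jump clock and, if it fails, ends in a comparably long trap.

The growth of this cascade is governed by
\begin{equation}
m(p)=\av{M^p;M>0}=q\,m_\mu(p)\,m_\beta(p).
\end{equation}
This function is strictly convex on $\max(\mu,\beta)-1<p<\min(\mu,\beta)$, diverges at
both ends, and equals $q<1$ at $p=0$. The equation $m(p)=1$ therefore has exactly two
real roots, $\kappa_-<0$ and $\kappa>0$. The positive one satisfies
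\begin{equation}
\sin\pi(\mu-\kappa)\,\sin\pi(\beta-\kappa)=q\,\sin\pi\mu\,\sin\pi\beta,
\qquad 0<\kappa<\min(\mu,\beta).
\label{eq:root}
\end{equation}
Writing each product of sines as a difference of cosines gives (\ref{eq:kappa}).

We will show that the tail $\Gb(t)=G((t,\infty))$ has index $-\kappa$, and then that
$S(t)$ is asymptotically proportional to it. Fix $p_0$ and $p$ with
$\kappa<p_0<p<\min(\mu,\beta)$. Two applications of (\ref{eq:overmom}) give
\begin{equation}
\av{X'^p+\tau^p}_x\leq C(1+x)^p .
\label{eq:mom}
\end{equation}

We begin with a lower bound. Let $M_1,M_2,\dots$ be independent copies of $M$. There
exist $n$ and $A>1$ such that $P(M_1\cdots M_n>A)>A^{-p_0}$. Otherwise, for
$\kappa<p'<p_0$, integration of the tail would give $m(p')^n\leq p_0/(p_0-p')$ for all
$n$, although $m(p')>1$. By iteration of (\ref{eq:limit}) there is then an $L$ such
that $P_x(X_n>Ax)\geq A^{-p_0}$ for all $x\geq L$.

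Put $H(t)=P(\sup_jX_j>t)$. We stop the chain when it first exceeds $t\geq L$ and let
it run for $\lceil\log_A\lambda\rceil$ further blocks of $n$ rounds. This shows that
$H(\lambda t)\geq(A\lambda)^{-p_0}H(t)$. Since $H\leq\Gb\leq H/\epsilon$ by
(\ref{eq:geom}), we obtain
\begin{equation}
\Gb(\lambda t)\geq c\,\lambda^{-p_0}\Gb(t),\qquad t\geq L,\quad\lambda\geq1 .
\label{eq:potter}
\end{equation}
As $\Gb(L)>0$, it follows that $\Gb(t)\geq ct^{-p_0}$ for $t\geq L$. Both $\Psi(t)$ and
$t^{-p}$ are thus negligible compared with $\Gb(t)$. It also follows that
$\Gb(x)\leq C(t/x)^{p_0}\Gb(t)$ for $L\leq x\leq t$. An integration by parts now yields,
for $0<\zeta\leq1$,
\begin{equation}
\limsup_{t\to\infty}\frac{1}{\Gb(t)}\int_{x\leq\zeta t}G(dx)
\left(\frac{1+x}{t}\right)^p\leq C\zeta^{\,p-p_0}.
\label{eq:small}
\end{equation}

Next consider the nonincreasing functions $h_t(z)=\Gb(zt)/\Gb(t)$. By
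(\ref{eq:potter}) they are at most $C\max(1,z^{-p_0})$ when $zt\geq L$. By Helly's
theorem, every sequence $t\to\infty$ has a subsequence along which $h_t$ converges to
a finite nonincreasing function $h$ at its continuity points. Let $z$ and $\zeta<1$ be
two such points. The balance equation with $f(x)=I[x>zt]$ reads
\begin{equation}
h_t(z)=\frac{\Psi(zt)}{\Gb(t)}+\frac{1}{\Gb(t)}\int G(dx)\,P_x(X'>zt).
\end{equation}
The first term tends to zero. By Markov's inequality, (\ref{eq:mom}) and
(\ref{eq:small}), the range $x\leq\zeta t$ contributes at most
$Cz^{-p}\zeta^{\,p-p_0}$ in the limit.

In the range $x>\zeta t$ we may replace $P_x(X'>zt)$ by $P(Mx>zt)$. This is allowed
because the total weight $h_t(\zeta)$ is bounded and the tail of $X'/x$ converges
uniformly to that of $M$. Uniformity holds because the limiting tail is continuous on
$[0,\infty)$ and $P_x(X'>0)\to q$. After the replacement this range contributes
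$\av{h_t(\max(\zeta,z/M));M>0}$. We let $t\to\infty$ by bounded convergence, and then
$\zeta\to0$ by monotone convergence, and find
\begin{equation}
h(z)=\av{h(z/M);M>0}.
\label{eq:deny}
\end{equation}

In the variable $\ln z$ this is a convolution equation whose kernel has a strictly
positive density. Deny's theorem \cite{Deny} states that every nonnegative, locally
integrable solution of such an equation is almost everywhere a nonnegative mixture of
the exponentials that solve it. Hence $h(z)=c_1z^{-\kappa}+c_2z^{-\kappa_-}$ with
$c_1,c_2\geq0$. Since $h$ is nonincreasing, $c_2=0$. Since $h_t(1)=1$ and the $h_t$ are
monotone, $c_1=1$. The limit does not depend on the subsequence, so $\Gb$ has index
$-\kappa$.

This fact and (\ref{eq:small}) give a rule for averaging over $G$. Suppose that
$0\leq F(x,t)\leq C\min\{1,[(1+x)/t]^p\}$. Suppose also that $F(x,t)\to F_\infty(w)$
whenever $t\to\infty$ and $x/t\to w$, for every positive $w\neq1$. Then
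\begin{equation}
\frac{1}{\Gb(t)}\int G(dx)F(x,t)\to
\kappa\int_0^\infty F_\infty(w)\,w^{-\kappa-1}dw<\infty .
\label{eq:rule}
\end{equation}
Indeed, on $w>\zeta$ the finite measures $G(t\,dw)/\Gb(t)$ converge weakly to
$\kappa w^{-\kappa-1}dw$, and by (\ref{eq:small}) the remainder vanishes as
$\zeta\to0$.

We can now pass to the FAT. Let $T_n$ be the time from the beginning of round $n$ to
the end of the search, with $T_n=0$ if the search is already over. We average the
telescoping sum $1-e^{-sT}=\sum_n(e^{-sT_{n+1}}-e^{-sT_n})$ and use the Markov property
to get the exact relation
\begin{equation}
1-\hat\rho(1/t)=\int G(dx)F(x,t),\qquad
F(x,t)=\av{e^{-(T-\tau)/t}\big(1-e^{-\tau/t}\big)}_x ,
\end{equation}
in which $\tau$ is the duration of the first round. Because $1-e^{-u}\leq\min(1,u^p)$,
the bound required in (\ref{eq:rule}) follows from (\ref{eq:mom}). By (\ref{eq:limit})
the durations of any fixed number of rounds, divided by $x$, converge jointly in law.
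By (\ref{eq:geom}) the number of rounds is tight, uniformly in $x$. Hence
$(\tau/x,T/x)\Rightarrow(\Theta_0,\Theta)$ with $1\leq\Theta_0\leq\Theta<\infty$, and
\begin{equation}
F_\infty(w)=\av{e^{-w(\Theta-\Theta_0)}\big(1-e^{-w\Theta_0}\big)}>0 .
\end{equation}
Equations (\ref{eq:rule}) and (\ref{eq:taub}) give $S(t)\simeq c\,\Gb(t)$. We conclude
that
\begin{equation}
S(t)=t^{-\kappa}\mathcal L(t),\qquad \mathcal L\ \text{slowly varying},
\label{eq:main}
\end{equation}
with $\kappa$ given by (\ref{eq:kappa}). This is the main result of the paper. It
requires only that $\Psi$ and $\Psi_R$ have indices in $(-1,0)$ and that $0<q<1$.

Is there a hidden logarithm in $\mathcal L$? We now show that there is none if, for some
$\delta>0$,
\begin{equation}
\Psi(t)=b\,t^{-\mu}+O(t^{-\mu-\delta}),\qquad
\Psi_R(t)=b_R\,t^{-\beta}+O(t^{-\beta-\delta}),\qquad
q_k-q=O(k^{-\delta}),
\label{eq:rates}
\end{equation}
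with $b,b_R>0$. These conditions hold, for example, for the Pareto laws of
Ref.~\cite{BS} and a simple lattice walk with a finite target in dimension $d\geq3$.
We may assume that $\delta<\min(\kappa,1-\mu,1-\beta)$.

We first need a rate of convergence for one moment of $\mathcal O(y)$. Define
$\varphi(z)=m_\mu(\kappa)z^\kappa$ for $z\geq0$ and $\varphi(z)=|z|^\kappa$ for $z<0$.
For $z>0$, Euler's beta integral and the reflection formula give
\begin{equation}
\int_0^\infty\varphi'(z-t)\,t^{-\mu}dt=
\kappa z^{\kappa-\mu}\big[m_\mu(\kappa)B(\kappa,1-\mu)-B(\kappa,\mu-\kappa)\big]=0 .
\end{equation}
The mean change of $\varphi$ during one waiting time can therefore be written as
\begin{equation}
e(z)\equiv\av{\varphi(z-\xi)}-\varphi(z)
=-\int_0^\infty\varphi'(z-t)\big[\Psi(t)-b\,t^{-\mu}\big]dt .
\end{equation}
The bracket is at most $Ct^{-\mu-\delta}$ in modulus for all $t>0$, so that
$|e(z)|\leq Cz^{\kappa-\mu-\delta}$. Also $|e(z)|\leq C\av{\xi^\kappa}$, because
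$\varphi$ is H\"older continuous with exponent $\kappa$. Together these bounds give
$|e(z)|\leq C(1+z)^{\kappa-\delta}\Psi(z)$. We sum the increments
$\varphi(y-J_{k+1})-\varphi(y-J_k)$ over all $k$ with $J_k\leq y$. The sum converges
absolutely in mean, again by H\"older continuity, and it yields
\begin{equation}
\big|\av{\mathcal O(y)^\kappa}-m_\mu(\kappa)y^\kappa\big|
=\left|\int_0^ydU(u)\,e(y-u)\right|\leq C(1+y)^{\kappa-\delta}.
\label{eq:rate}
\end{equation}
The last step uses $\int_0^ydU(u)\Psi(y-u)=1$, which is (\ref{eq:over}) at $x=0$. The
same estimate holds for $\mathcal O_R$ with $\beta$ in place of $\mu$.

Given $Y=y$, the mean of $X'^\kappa$ is
$q\av{\mathcal O(y)^\kappa}+\av{\mathcal O(y)^\kappa;\,y<J_{\nu-1}<\infty}$. For every
$k$, the event in the second term has probability at most
$q_k-q+k\av{\xi^\kappa}y^{-\kappa}$. With $k=\lceil y^{\kappa/2}\rceil$ this is bounded
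by a negative power of $y$. By H\"older's inequality and (\ref{eq:overmom}), the second
term is then at most $C(1+y)^{\kappa-\delta'}$ for some $\delta'\in(0,\delta]$. We
average over $Y=\mathcal O_R(x)$, use (\ref{eq:rate}) for both clocks, and recall that
$m(\kappa)=1$. The result is
\begin{equation}
\Delta(x)\equiv\av{X'^\kappa}_x-x^\kappa,\qquad
|\Delta(x)|\leq C(1+x)^{\kappa-\delta'} .
\label{eq:Delta}
\end{equation}

The balance equation with $f(x)=\min(x,t)^\kappa$ can be rearranged as
\begin{equation}
\av{\min(\xi,t)^\kappa}+\int_{x\leq t}G(dx)\Delta(x)=t^\kappa\int G(dx)F(x,t),
\label{eq:flux}
\end{equation}
where now $F(x,t)=\av{[(X'/t)^\kappa-1]_+}_x$ for $x\leq t$ and
$F(x,t)=\av{[1-(X'/t)^\kappa]_+}_x$ for $x>t$. By (\ref{eq:limit}) and (\ref{eq:mom})
this $F$ satisfies the conditions of (\ref{eq:rule}), with $F_\infty>0$. The right side
of (\ref{eq:flux}) is thus $\simeq c\,t^\kappa\Gb(t)$, which is slowly varying. By
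(\ref{eq:Delta}), and because $\Gb$ has index $-\kappa$, the left side tends to a finite
limit with an error bounded by a negative power of $t$. This limit cannot be zero, since
a slowly varying function cannot decay as fast as a power. Under the conditions
(\ref{eq:rates}) we therefore have the pure power law
\begin{equation}
S(t)\simeq c\,t^{-\kappa},\qquad 0<c<\infty .
\label{eq:pure}
\end{equation}

Hard resets behave quite differently. The usual renewal equation \cite{PR} gives
\begin{equation}
1-\hat\rho_{\rm hard}(s)=
\frac{\av{1-e^{-s\min(\eta,J_\nu)}}}{1-\av{e^{-s\eta};\eta<J_\nu}},
\end{equation}
so that $S_{\rm hard}(t)\simeq q\,\Psi_R(t)/P(J_\nu<\eta)$. The exponent is $\beta$, and
the geometry affects only the amplitude. The soft exponent $\kappa$ is symmetric in
$\mu$ and $\beta$ and strictly decreasing in $q$, with the limits
\begin{equation}
\kappa\to\min(\mu,\beta)\quad(q\to0),\qquad
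\kappa\to\max(0,\mu+\beta-1)\quad(q\to1).
\label{eq:ends}
\end{equation}
For $\mu+\beta\leq1$, a remote target can thus make the exponent arbitrarily small. For
$\mu+\beta>1$ the exponent stays above $\mu+\beta-1$, however hard the target is to find.
The line $\mu+\beta=1$ is also the boundary between transience and recurrence of the
oscillating walk formed by the two clocks \cite{Kem,MPW}.

\section{Second case: recurrent search with power-law resets}
\label{sec:recurrent}

Now let $q=0$. We assume that $q_k$ has index $-\theta$ with $0\leq\theta<1$. We also
allow any faster decay, $q_k\leq k^{-1+o(1)}$, and in that case set $\theta=1$. A simple
walk has $\theta=1/2$ on the line, $\theta=0$ in the plane, and $\theta=1$ in a bounded
domain. Put
\begin{equation}
\gamma=\min(\mu,\beta+\mu\theta).
\end{equation}
The walker survives if it has not jumped, and also if it has neither been reset nor
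found the target. Hence
\begin{equation}
S(t)\geq\max\{\Psi(t),\,\Psi_R(t)S_0(t)\}\geq t^{-\gamma+o(1)} .
\label{eq:lower}
\end{equation}
Here we used that, for $\theta<1$, Eqs.~(\ref{eq:free}) and (\ref{eq:taub}) give $S_0$ the
index $-\mu\theta$.

Long attempts now almost always succeed, and we show that this suppresses the cascade. The
mean number of unsuccessful jumps in an attempt with $Y=y$ is
\begin{equation}
V(y)=\sum_{k\geq0}q_{k+1}P(J_k\leq y).
\end{equation}
A decomposition according to the last jump of the attempt gives
\begin{equation}
P(X'>x\,|\,Y=y)=\int_0^ydV(u)\,\Psi(x+y-u)\leq\min\{S_0(y),\,V(y)\Psi(x)\}.
\label{eq:fail}
\end{equation}
Let $\omega(y)=1-\hat\rho_0(s)$ at $s=1/(1+y)$. Then $\omega(y)\to0$ as $y\to\infty$, and
$\omega(y)\leq y^{-\mu\theta+o(1)}$. At the same $s$, Markov's inequality gives
$V(y)\leq CQ(\hat\psi(s))$, $\Psi(1+y)\leq C[1-\hat\psi(s)]$ and $S_0(y)\leq C\omega(y)$.
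By (\ref{eq:free}), $V(y)\Psi(1+y)\leq C\omega(y)$ as well. We use the first bound in
(\ref{eq:fail}) for $x\leq1+y$ and the second for $x>1+y$, and find
\begin{equation}
\av{X'^p\,|\,Y=y}\leq C(1+y)^p\,\omega(y),\qquad 0<p<\mu .
\label{eq:contract}
\end{equation}

Take any $0<p<\gamma$. If $\theta=0$, then $p<\beta$ and the right side of
(\ref{eq:contract}) is $o(y^p)$. If $\theta>0$, it is at most $C(1+y)^{p'}$ for any $p'$
with $\max(0,p-\mu\theta)<p'<\min(p,\beta)$. The same two statements hold for
$\av{\min(y,J_{\nu-1})^p}\leq\int_0^ypu^{p-1}S_0(u)du$. In both cases we can average over
$Y=\mathcal O_R(x)$ by means of (\ref{eq:overmom}), which gives
\begin{equation}
\av{X'^p}_x\leq\tfrac12x^p+C,\qquad \av{\tau^p}_x\leq C(1+x)^p .
\end{equation}
With (\ref{eq:geom}), the first inequality implies
$\av{X_{n+1}^p}\leq\frac12\av{X_n^p}+C(1-\epsilon)^n$. Summing over $n$, and using the
subadditivity of $u^p$, we obtain
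\begin{equation}
\int G(dx)(1+x)^p<\infty,\qquad \av{T^p}\leq\int G(dx)\av{\tau^p}_x<\infty .
\label{eq:Gmom}
\end{equation}
Markov's inequality and (\ref{eq:lower}) now fix the exponent,
\begin{equation}
S(t)=t^{-\min(\mu,\,\beta+\mu\theta)+o(1)} .
\label{eq:gamma}
\end{equation}

For $\theta>0$ we can also identify the amplitudes. Let $N$ be the total number of jumps
made during the search, so that $T=J_N$. We have
$1-e^{-sT}=\sum_{k<N}e^{-sJ_k}(1-e^{-s\xi_{k+1}})$, and $\xi_{k+1}$ is independent of the
pair $(J_k,I[N>k])$. For any reset protocol this gives
\begin{equation}
1-\hat\rho(s)=[1-\hat\psi(s)]\,\Lambda(s),\qquad
\Lambda(s)=\av{\sum_{k=0}^{N-1}e^{-sJ_k}} .
\label{eq:wald}
\end{equation}
Whenever $\av N=\Lambda(0)$ is finite, (\ref{eq:taub}) yields
\begin{equation}
S(t)\simeq\av N\,\Psi(t),
\label{eq:trap}
\end{equation}
a relation of a type known for randomly stopped sums \cite{GM}.

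Put $\alpha=\mu(1-\theta)$, and suppose first that $\beta>\alpha$, so that $\gamma=\mu$.
Then $V(y)\leq C(1+y)^p$ for any $p$ with $\alpha<p<\min(\mu,\beta)$. By
(\ref{eq:overmom}) and (\ref{eq:Gmom}), $\av N=1+\int G(dx)\av{V(Y)}_x$ is finite. Thus
(\ref{eq:trap}) holds for $\theta>0$ and $\beta>\mu(1-\theta)$.

Suppose next that $\beta\leq\alpha$, still with $\theta>0$. Let $N_R$ be the number of
$j\geq0$ with $R_j<T$. Since now $\beta<\gamma$, its mean $\av{N_R}=\int G(dx)U_R(x)$ is
finite by (\ref{eq:Gmom}). We group the unsuccessful jumps in (\ref{eq:wald}) by the reset
interval that contains them. If $z_j$ is the time from $R_j$ to the next jump, then
\begin{equation}
\Lambda(s)=1+\sum_{j\geq0}\av{e^{-s(R_j+z_j)}K(z_j,s);\,R_j<T},\qquad
K(z,s)=\int_0^\infty dV(u)\,\Psi_R(z+u)\,e^{-su}.
\label{eq:group}
\end{equation}
Clearly $K(z,s)\leq K(0,s)$. If $K(0,0)$ is finite, so is $\av N$, and (\ref{eq:trap})
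applies. Otherwise $K(z,s)/K(0,s)\to1$ as $s\to0$, because $\Psi_R(z+u)/\Psi_R(u)\to1$ as
$u\to\infty$. Dominated convergence then gives
\begin{equation}
\Lambda(s)\simeq\av{N_R}K(0,s).
\label{eq:Lambda}
\end{equation}

The transform $\int_0^\infty e^{-su}dV(u)$ is $\simeq Q(\hat\psi(s))$. Therefore
$V(t)\simeq Q(\hat\psi(1/t))/\Gamma(1+\alpha)$, which has index $\alpha$. For
$\beta<\alpha$ we have $\int_0^t\Psi_R\,dV\simeq\alpha\Psi_R(t)V(t)/(\alpha-\beta)$, and so
$K(0,s)\simeq\Gamma(\alpha-\beta)\Psi_R(1/s)Q(\hat\psi(s))/\Gamma(\alpha)$. We insert this
into (\ref{eq:Lambda}) and (\ref{eq:wald}), and use (\ref{eq:free}) and (\ref{eq:taub}). For
$\theta>0$ and $\beta<\mu(1-\theta)$ the result is
\begin{equation}
S(t)\simeq\av{N_R}\,
\frac{\Gamma(\mu-\mu\theta-\beta)\,\Gamma(1-\mu\theta)}
{\Gamma(\mu-\mu\theta)\,\Gamma(1-\mu\theta-\beta)}\,\Psi_R(t)\,S_0(t).
\label{eq:reset}
\end{equation}
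At the transition $\beta=\alpha$, the integral $\int_0^t\Psi_R\,dV$ is slowly varying. If it
diverges, the same steps give
\begin{equation}
S(t)\simeq\av{N_R}\,\Psi(t)\int_0^t\Psi_R(u)\,dV(u).
\end{equation}
This is proportional to $t^{-\mu}\ln t$ when $\Psi$, $\Psi_R$ and $q_k$ are asymptotically
pure powers.

For the unbiased walk on the line the transition lies at $\beta=\mu/2$. Above it the
survival probability has the same exponent as under Poissonian resets, although the mean
interval between resets is infinite. Below it the exponent is $\beta+\mu/2$, which
approaches the reset-free value $\mu/2$ as $\beta\to0$.

\section{Third case: resets with a finite mean interval}
\label{sec:finite}

We now assume only (\ref{eq:reach}) and $\av\eta<\infty$. The walk may be recurrent or
transient. In view of (\ref{eq:trap}) it suffices to prove that $\av N$ is finite. We
follow the successive values $Y_0,Y_1,\dots$ of $Y$ in (\ref{eq:round}). An attempt with
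$Y=y$ contains at most $U(y)$ jumps on average. Hence $\av N\leq\sum_n\av{U(Y_n)}$, where
rounds that do not take place contribute zero.

The time $\mathcal O_R(x)$ is no longer than the reset interval that covers $x$. If that
interval has length $h$, it begins in a window of length $\min(h,x)$. Such a window
contains on average at most $U_R(\min(h,x))\leq C[1+\min(h,x)]$ of the points $R_j$.
Therefore
\begin{equation}
\av{U(\mathcal O_R(x))}\leq C\av{U(\eta)\,[1+\min(\eta,x)]}.
\label{eq:cover}
\end{equation}
Let $\bar\xi(h)=\av{\min(\xi,h)}$. Integrating (\ref{eq:over}) gives
$\av{\min(h,\mathcal O(y))}\leq\min\{h,U(y)\bar\xi(h)\}$. We also have Erickson's
inequality $U(h)\bar\xi(h)\leq2h$ \cite{Eri}. It follows from Wald's identity, because the
truncated waiting times needed to pass $h$ add up to at most $2h$. Setting
$x=\mathcal O(y)$ in (\ref{eq:cover}), we obtain
\begin{equation}
\frac{\av{U(Y_{n+1})\,|\,Y_n=y}}{U(y)}\leq
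C\av{\frac{U(\eta)}{U(y)}+\min\left\{\frac{\eta\,U(\eta)}{U(y)},\,2\eta\right\}} .
\end{equation}
The expression under the average is at most $C(1+\eta)$ and tends to zero as $y\to\infty$.
By dominated convergence there is an $L$ such that
\begin{equation}
\av{U(Y_{n+1})\,|\,Y_n=y}\leq\tfrac12U(y)+C\,I[y\leq L].
\label{eq:drift}
\end{equation}
The same estimate at $y=0$ shows that $\av{U(Y_0)}$ is finite, since $X_0$ has the law of
$\mathcal O(0)$.

It remains to count the rounds with $Y_n\leq L$. By (\ref{eq:reach}) there are an integer
$k$ and numbers $0<w'<w$ such that each of the events $\nu\leq k$, $w'\leq\xi\leq w$ and
$\eta>kw$ has positive probability. Consider an attempt with $Y_n\leq L$. Suppose that the
next $\lceil L/w'\rceil+k$ waiting times all lie in $[w',w]$, that the reset interval which
opens the following round exceeds $kw$, and that $\nu\leq k$ in that round. Then the search
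ends in round $n$ or $n+1$. This event has a probability $\epsilon'>0$ that does not depend
on $Y_n$, so the mean number of rounds with $Y_n\leq L$ is at most $2/\epsilon'$. Summing
(\ref{eq:drift}) over $n$ gives $\av N<\infty$. Consequently
\begin{equation}
S(t)\simeq\av N\,\Psi(t)\qquad\text{whenever}\quad\av\eta<\infty .
\label{eq:finite}
\end{equation}

As a check, take Poissonian resets of rate $r$ and put $z=\hat\psi(r)$. The attempts are
then independent. Each contains $Q(z)$ jumps on average and succeeds with probability
$\av{z^{\nu-1}}=\hat\rho_0(r)/z$, so that
\begin{equation}
\av N=\frac{z}{1-z}\left(\frac{1}{\hat\rho_0(r)}-1\right).
\end{equation}
In the diffusion limit on the line, with generalized diffusion coefficient $D$ and a target
at distance $\ell$, Eq.~(\ref{eq:finite}) becomes
$S(t)\simeq(e^{\ell\sqrt{r^\mu/D}}-1)(rt)^{-\mu}/\Gamma(1-\mu)$. This agrees with the
small-$s$ expansion of the transform found in Ref.~\cite{KG}.

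\section{External forces and higher dimensions}
\label{sec:examples}

Consider a biased nearest-neighbor walk on the line with power-law resets. A bias towards
the target gives $\theta=1$ and the exponent $\mu$. Without a bias the exponent is
$\min(\mu,\beta+\mu/2)$. A bias away from the target gives $q>0$ and the exponent $\kappa$,
which by (\ref{eq:ends}) tends to $\min(\mu,\beta)$ as the bias vanishes. For $\beta<\mu$
the exponent is therefore discontinuous at zero bias.

Equations (\ref{eq:main}) and (\ref{eq:pure}) also hold in the diffusion limit, which is
described by the fractional Fokker--Planck equation \cite{MK}. There the position is an
ordinary diffusion in an operational time $u$, and the physical time $J_u$ is a
$\mu$-stable subordinator \cite{MS}. Let $\nu$ be the hitting time of that diffusion. The
strong Markov property gives (\ref{eq:round}) with $J_\nu$ in place of $J_{\nu-1}$. Now
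$\mathcal O(y)$ has exactly the law of $yZ_\mu$, so (\ref{eq:overmom}) and (\ref{eq:rate})
are immediate for the jump clock. The first round has $x=0$, and counting it in $G$ removes
the source term from (\ref{eq:balance}). The proof of (\ref{eq:geom}) and the derivation in
Sec.~\ref{sec:transient} are otherwise unchanged, with $J_1$ playing the role of $\xi$ in
the estimate that precedes (\ref{eq:Delta}).

For the drift-subdiffusion model of Ref.~\cite{KG}, with a drift $f>0$ pointing away from a
target at distance $\ell$, we have $q=1-e^{-f\ell/D}$, and $q_k-q$ decays exponentially. For
free subdiffusion in $d\geq3$ dimensions, started at distance $\ell>a$ from the center of an
absorbing sphere of radius $a$, we have $q=1-(a/\ell)^{d-2}$ and $q_k-q=O(k^{1-d/2})$. In
both examples the pure power law (\ref{eq:pure}) holds whenever $\Psi_R$ satisfies
(\ref{eq:rates}). For $\mu=\beta=1/2$, Eq.~(\ref{eq:root}) reduces to $\cos^2\pi\kappa=q$,
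and so
\begin{equation}
\kappa=\frac1\pi\arcsin e^{-f\ell/(2D)}\quad\text{(drift)},\qquad
\kappa=\frac1\pi\arcsin\sqrt{\frac a\ell}\quad\text{(sphere, $d=3$)} .
\end{equation}
Moving the starting point from $\ell=2a$ to $\ell=4a$, for instance, changes the decay from
$t^{-1/4}$ to $t^{-1/6}$.

\section{Conclusions}

We have determined the decay of the survival probability of a subdiffusive CTRW under soft
resets with finite-mean or power-law intervals. The law $t^{-\mu}$, known for Poissonian
resets, extends to all protocols with a finite mean. Under power-law resets a recurrent
search has the exponent $\min(\mu,\beta+\mu\theta)$, which is set by one long trap or one long
reset interval. In a transient search the two clocks repeatedly age each other, and the
resulting exponent (\ref{eq:kappa}) is smaller than that of either clock.

Some questions remain open. In the marginal case $q=\theta=0$, which includes planar
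searches, we have obtained only the exponent $\min(\mu,\beta)$ and not the corrections to it.
The constant in (\ref{eq:pure}) and the means $\av N$ and $\av{N_R}$ depend on microscopic
details, and outside the Poissonian case we have no closed form for them. We have not treated
the borderline $\beta=1$ with an infinite mean.

The results also suggest a way to tell hard resets from soft ones using arrival times alone.
In a transient search with power-law resets, moving the target or changing the force alters
the survival exponent if the resets are soft, and leaves it equal to $\beta$ if they are
hard. If $\mu$ and $\beta$ are known, Eq.~(\ref{eq:root}) converts a measured soft exponent
into the escape probability of the reset-free walk.

\end{document}
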